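\documentclass{article}
\usepackage[DIV=13]{typearea}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IAM}{\lambda\text{-IAM}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\LL}{\mathsf{LL}}
\newcommand{\spc}{\mathsf{sp}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bu}{{\bullet}}
\newcommand{\tob}{\to_\beta}

\title{The Worst Case of Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Accattoli, Dal Lago, and Vanoni proved that the Interaction Abstract Machine on
$\lambda$-terms is sound and adequate for linear head evaluation. We strengthen
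their theorem to an exact quantitative one, valid for unrestricted
$\beta$-conversion and throughout the L\'evy--Longo tree. Its core is a
\emph{halving property}: up to an additive constant, no $\beta$-step removes more
than half of a run, wherever the redex is and however often its argument is
copied. In particular, on a closed term that reaches an abstraction in $n$
arbitrary $\beta$-steps, the machine stops within $2^{n+2}-4$ transitions. This
number is attained for every $n$.
\end{abstract}

\section{Introduction}

An implementation theorem says that a machine finds the result of a program. For
environment machines it usually comes with a bound on the number of transitions
in terms of the number of $\beta$-steps. This paper determines the best such bound
for the \emph{Interaction Abstract Machine} (IAM) of Mackie and Danos \&
Regnier~\cite{Mackie,DR99}, which originates in Girard's Geometry of Interaction
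(GoI)~\cite{Girard} and evaluates a term by moving a token over it.

\paragraph{The Implementation Theorem.}
Accattoli, Dal Lago, and Vanoni~\cite{Machinery} define the machine on
$\lambda$-terms, under the name $\IAM$. Given $t$ and a depth $k$, it searches for
the head variable of the result under at most $k$ abstractions. They prove
\emph{soundness}, that the answer is invariant under linear head evaluation, and
\emph{adequacy}, that some depth yields a head variable exactly when that
evaluation terminates. Their proof shows that evaluating the code shortens the
runs. It does not say by how much, so it gives no bound on the time needed to
obtain the answer.

\paragraph{Halving, and the Exact Worst Case.}
Consider first closed terms and depth $0$, and let $|t|$ be the length of the run
on $t$. We prove that
\[
 t\tob u \quad\text{implies}\quad |u|\ \le\ |t|\ \le\ 2\,|u|+4
\]
for \emph{every} $\beta$-step. Hence, if $t$ can be converted to an abstraction
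using $n$ $\beta$-reductions and any number of $\beta$-expansions, then
\[
 |t|\ \le\ 2^{n+2}-4 .
\]
Neither the size of $t$ nor the strategy matters, although head evaluation alone
may need exponentially more than $n$ steps. Equality holds for the chain
$\I\,\I\cdots\I$ of $n+1$ identities.

\paragraph{Beyond the Head Variable.}
The full statement, Theorem~\ref{thm:main}, covers open terms and all depths. It
also covers queries about the arguments of bound head variables, and so about
every node of the L\'evy--Longo tree of a closed term. Each terminating query has
a \emph{reading cost} $c$, which is its cost on an already evaluated term. The
exact worst case is $c+4(2^n-1)$, or $c+8(2^n-1)$ when the answer is a bound
variable. The second summand does not depend on how deep the node is.

\paragraph{Sharing and Space.}
For the queries of~\cite{Machinery} we obtain two more exact bounds. If a step may
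contract any set of disjoint redexes, as happens when sub-terms are shared, then
$2^{n+2}-4$ becomes $2\cdot3^n-2$. Moreover, $h$ head steps add at most $h$ symbols
to the peak size of the token.

\paragraph{Related Work on the Cost of Interaction.}
The closest work is~\cite{Inefficiency}, on closed terms and weak evaluation. It
shows that the chain of identities takes exponential time, and it extracts the
length of a run from a non-idempotent intersection type derivation of the code.
Space is measured by a refined type system in~\cite{Space}. Those measures are
exact for each term, but they are expressed through the types in the derivation.
Catozi, Dal Lago, and Vanoni~\cite{Jumps} bound the types in terms of weak head
steps, and obtain a polynomial overhead for each variant of the machine with a
fixed backtracking depth. The extremal family is therefore not ours. What is new,
to our knowledge, is that no term is worse, that this remains true for arbitrary
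conversions and queries, and the one-step inequality behind these facts.

\paragraph{Related Work on GoI.}
Following paths along a reduction is a classical technique~\cite{Paths}, and
Sect.~\ref{sec:improve} is a version for full $\beta$ of the improvements
of~\cite{Machinery}. Reading a tree by repeated interaction is also a known
idea~\cite{GAL,DHR}, and Di Gianantonio and Franco~\cite{DGF} show that
L\'evy--Longo equality is one of the theories of the game models related to the
GoI. The qualitative part of our theorem should be seen as a machine-level form of
these ideas. We prove it in full because the bounds depend on its details.

\section{A Gentle Introduction to Halving}

Let $\I:=\lambda x.x$. Here is the run on $\I\,\I$, where $l$ records the
occurrence of $x$. The rules are in the next section.
\[
\begin{array}{l|c|c|c|c}
 &\text{Sub-term}&\text{Log}&\text{Tape}&\text{Dir}\\\hline
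 &(\lambda x.x)(\lambda y.y)&\epsilon&\epsilon&\dn\\
 \to_{\bu1}&\lambda x.x&\epsilon&\bu&\dn\\
 \to_{\bu2}&x&\epsilon&\epsilon&\dn\\
 \to_{\mathsf{var}}&\lambda x.x&\epsilon&l&\up\\
 \to_{\mathsf{arg}}&\lambda y.y&l&\epsilon&\dn
\end{array}
\]

\paragraph{What a Redex Costs.}
The abstraction $\lambda x.x$ is visited twice. Each visit lies between a push on
the tape and the corresponding pop. In general, contracting a redex deletes one
such pair for each visit to its abstraction, and deletes nothing else. Replacing a
sub-term visited $N$ times by $\I$ applied to it creates an abstraction visited
$2N$ times. Repeating this on the leftmost identity gives the lower bound.

\paragraph{Why Nothing Is Worse.}
After leaving an abstraction upwards, the token cannot come back by crossing
applications only. It has to cross another abstraction, or stop. So the visits to
one abstraction can be charged to crossings of the others, and no abstraction
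accounts for much more than half of the run. The delicate point is that some
crossings belong to the reading cost, and must not be charged. We show that all but
at most four of them can be replaced by crossings that are not yet charged.

\section{The Lambda Interaction Abstract Machine}

\paragraph{Terms and Nodes.}
Terms are given by $t::=x\mid\lambda x.t\mid t\,t$. We identify positions with
nodes of the syntax tree. A node is \emph{below} $q$ if it is in the sub-tree
rooted at $q$, including $q$ itself. Two nodes are \emph{disjoint} if neither is
below the other. The \emph{level} $\lev(q)$ is the number of argument edges between
the root and $q$.

\paragraph{Entries, Tapes, and States.}
An \emph{entry} is either a \emph{mark} $\circ_1,\circ_2,\dots$ or a \emph{logged
position} $(z,L)$. Here $z$ is a variable occurrence bound by an abstraction $v$,
and $L$ is a list of $\lev(z)-\lev(v)$ entries. A \emph{state} $(q,L,T,d)$ consists
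of a node $q$, a \emph{log} $L$ of $\lev(q)$ entries, a \emph{tape} $T$, which is a
list of entries and symbols $\bu$, and a direction $d\in\{\dn,\up\}$.

Marks are our only addition to~\cite{Machinery}. The machine never creates them.
They are supplied in the input to ask about arguments.

\paragraph{Transitions.}
Let $p$ be an application with function $f$ and argument $g$. Let $v$ be an
abstraction with body $b$, let $z$ be an occurrence bound by $v$, and let $e$ be an
entry.
\[
\begin{array}{l@{\qquad}l}
\text{\sc Pushes}&\text{\sc Pops}\\\hline
(p,L,T,\dn)\to_{\bu1}(f,L,\bu T,\dn)&
(f,L,\bu T,\up)\to_{\bu3}(p,L,T,\up)\\
(g,eL,T,\up)\to_{\mathsf{bt1}}(f,L,eT,\dn)&
(f,L,eT,\up)\to_{\mathsf{arg}}(g,eL,T,\dn)\\\hline
(b,L,T,\up)\to_{\bu4}(v,L,\bu T,\up)&
(v,L,\bu T,\dn)\to_{\bu2}(b,L,T,\dn)\\
(z,L'L,T,\dn)\to_{\mathsf{var}}(v,L,(z,L')T,\up)&
(v,L,(z,L')T,\dn)\to_{\mathsf{bt2}}(z,L'L,T,\up)\\\hline
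\end{array}
\]
The upper four are \emph{@-transitions}, \emph{owned} by $p$. The lower four are
\emph{$\lambda$-transitions}, owned by $v$. The \emph{endpoints} of a transition
are the nodes of its source and target. The machine is deterministic.

\paragraph{Runs and Answers.}
The run $\rho(t,T)$ is the maximal sequence of transitions on $t$ from
$(\rt,\epsilon,T,\dn)$. An infinite run has answer $\bot$. A finite run is
\emph{proper} if it stops in one of the following ways.
\begin{itemize}
\item \emph{Failure}: in $(v,L,\epsilon,\dn)$ with $v$ an abstraction. The answer
is $\Downarrow$.
\item \emph{Open success}: in $(z,L,\bu^j,\dn)$ with $z$ a free occurrence of $y$.
The answer is $\langle y,j\rangle$.
\item \emph{Bound success}: in $(\rt,\epsilon,P\,\bu^m\,l\,\bu^j,\up)$, where $l$
is a logged position and $P$ either ends with a mark $\circ_\delta$ or is empty, in
which case $\delta:=0$. The answer is $\langle\delta,m,j\rangle$.
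\end{itemize}
Given a run, $W(q)$ is the number of its states at the node $q$, and
$W(Q):=\sum_{q\in Q}W(q)$. For a proper run we set
\[
 w:=2\ \text{ for a bound success},\qquad w:=1\ \text{ otherwise}.
\]
A $\dn$-state at the root has no predecessor and an $\up$-state at the root has no
successor, so $w=W(\rt)$.

\section{Properties of the $\lambda$-IAM}

\paragraph{Reversibility and Lifting.}
We use two properties from~\cite{Machinery}, both visible in the table. The two
rules of a row are exchanged by swapping source and target and flipping their
directions, so every sequence of transitions can be \emph{reversed}. A sequence can
also be \emph{lifted}, by appending a fixed list to all its tapes. Conversely, a
suffix of the tape that is never popped can be removed.

\paragraph{Matching.}
In a finite run, a push is \emph{matched} with the pop that removes its symbol, if
there is one. Unmatched pops remove symbols of the input, and they all precede the
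unmatched pushes. We write $E$ for the number of matched pairs.

\begin{lemma}[Matching]\label{l:match}
A finite run has exactly $E$ matched $\lambda$-transitions. A run ending in failure
or open success has no unmatched $\lambda$-push.
\end{lemma}
\begin{proof}
The direction flips exactly when an entry is pushed or popped. Along a run it is
thus determined by the parity of the number of entries on the tape. In particular,
the directions just after a push and just before its matching pop are equal. Now
@-pushes end in direction $\dn$, where only $\lambda$-pops apply, and
$\lambda$-pushes end in direction $\up$, where only @-pops apply. So each pair has
exactly one $\lambda$-transition.

The tape after an unmatched push is a suffix of the final tape. For a failure or an
open success it has no entries, so the direction is the final one, $\dn$, and the
push is an @-transition.
\end{proof}

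\paragraph{Moving Around.}
The next two lemmas describe how the token can leave an abstraction.

\begin{lemma}[Moves]\label{l:moves}\leavevmode
\begin{enumerate}
\item A sequence of @-transitions from an $\up$-state at $q$ to a $\dn$-state ends
at a node disjoint from $q$.
\item A transition leaving the set of nodes strictly below an abstraction $v$ is a
$\lambda$-push. It is either owned by $v$, or it is a $\mathsf{var}$ to a binder
strictly above $v$. In the latter case we call it an \emph{escape} from $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Such a sequence climbs by $\bu3$, moves once to a sibling by $\mathsf{arg}$ or
$\mathsf{bt1}$, and then descends by $\bu1$. The second point follows by inspecting
the table.
\end{proof}

\begin{lemma}[Escape]\label{l:escape}
In a finite run $\rho(t,T)$, consider an unmatched pop owned by an abstraction $v$,
and the first later transition that leaves the nodes strictly below $v$. If this
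transition is matched, then it is an escape from $v$.
\end{lemma}
\begin{proof}
Suppose that it is owned by $v$. Since the pop is unmatched, its source is
$(v,L,T_2,\dn)$, where $T=T_1T_2$ and $T_2$ has not been touched so far. Therefore
\[
 (\rt,\epsilon,T_1,\dn)\to^*(v,L,\epsilon,\dn).
\]
Transitions only add or remove a prefix of the log, and the nodes below $v$ have
level at least $\lev(v)$. So $L$ stays a suffix of the log, and the push owned by
$v$ leads to a state $(v,L,T_3,\up)$. By reversing and lifting the displayed
sequence, the run continues to the final state $(\rt,\epsilon,T_1T_3,\up)$ without
touching $T_3$. The push is then unmatched.
\end{proof}

\section{Soundness and Adequacy, Quantified}

\paragraph{Queries.}
An \emph{address} $\alpha$ is a finite sequence of positive integers. We define the
addresses \emph{available} for $t$, and their tapes $P_\alpha(t)$, using the
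machine alone. For an available $\alpha$ and $k\ge0$, the run of the \emph{query}
$(\alpha,k)$ is $\rho(t,P_\alpha\,\bu^k)$, and $|t|_{\alpha,k}$ is its number of
transitions.
\begin{itemize}
\item The empty address is available, and $P_\epsilon:=\epsilon$.
\item Let $\alpha$ be available, and suppose that some query $(\alpha,k)$ is a
bound success. Let $P\,\bu^m\,l\,\bu^j$ be the final tape for the least such $k$.
For $1\le i\le j$, the address $\alpha i$ is available and
$P_{\alpha i}:=P\,\bu^m\,l\,\bu^{i-1}\circ_{|\alpha|+1}$.
\end{itemize}
The answers to the \emph{root queries} $(\epsilon,k)$ form the semantics
of~\cite{Machinery}.

\paragraph{L\'evy--Longo Trees.}
The tree $\LL(t)$ is defined by head evaluation. If $t$ reaches
$\lambda x_0\dots\lambda x_{a-1}.y\,t_1\cdots t_j$, the root has label
$\lambda x_0\dots x_{a-1}.y$ and sub-trees $\LL(t_1),\dots,\LL(t_j)$. If $t$ reaches
$\lambda x_0\dots\lambda x_{a-1}.t'$ and weak head evaluation diverges on $t'$, the
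tree is the leaf $\lambda x_0\dots x_{a-1}.\bot$. Otherwise $t$ produces infinitely
many abstractions, and the tree is a leaf with $a=\infty$. We use the standard fact
that $\beta$-convertible terms have the same tree~\cite{Levy,Longo}.

An address of $\LL(t)$ is \emph{accessible} if the head variables at its strict
prefixes are bound. For a closed term, all addresses of the tree are accessible.
Consider an accessible node $\alpha$ with $a$ abstractions and $j$ children. If its
head variable is bound, let it be the variable $x_m$ of the node at the prefix
$\gamma$ of $\alpha$. The \emph{expected answer} and the \emph{reading cost} $c$ of
$(\alpha,k)$ are as follows.
\[
\begin{array}{l|l|l}
\text{Case}&\text{Expected answer}&c\\\hline
k<a&\Downarrow&\pi_\alpha+k\\
k\ge a,\ \text{head }\bot&\bot&\\
k\ge a,\ \text{free head }y&\langle y,\ j+k-a\rangle&\pi_\alpha+a+j\\
k\ge a,\ \text{bound head}&\langle|\gamma|,\ m,\ j+k-a\rangle&
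 \pi_\alpha+a+j+1+m+\pi_\gamma
\end{array}
\]
Here $\pi_\epsilon:=0$ and $\pi_{\alpha i}:=\pi_\gamma+m+i+1$. These data depend only
on the tree and the query.

\begin{definition}[Exposing a Query]
Every term is \emph{normal along} $\epsilon$, and is its own sub-term at
$\epsilon$. A term is normal along $\alpha i$ if it is normal along $\alpha$ and its
sub-term at $\alpha$ is a head normal form with at least $i$ arguments. Its
sub-term at $\alpha i$ is then the $i$-th argument. A term \emph{exposes}
$(\alpha,k)$ if it is normal along $\alpha$ and its sub-term at $\alpha$ is a head
normal form or starts with $k+1$ abstractions.
\end{definition}

A \emph{conversion} from $t$ to $u$ is a sequence $t=t_0,\dots,t_N=u$ in which each
step is \emph{forward}, $t_i\tob t_{i+1}$, or \emph{backward}, $t_{i+1}\tob t_i$.

\begin{theorem}[Exact Implementation]\label{thm:main}
Let $t$ be a $\lambda$-term.
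\begin{enumerate}
\item \emph{Soundness and adequacy}: the addresses available for $t$ are the
accessible addresses of $\LL(t)$, and every query gets its expected answer. Hence
answers are invariant under $\beta$, and two closed terms give the same answers if
and only if they have the same L\'evy--Longo tree.
\end{enumerate}
Fix a query $(\alpha,k)$ whose answer is not $\bot$. Let $c$ be its reading cost,
and let $w=2$ for a bound success and $w=1$ otherwise.
\begin{enumerate}\setcounter{enumi}{1}
\item \emph{Halving}: if $t\tob u$, then
$0\le|u|_{\alpha,k}-c\le|t|_{\alpha,k}-c\le2(|u|_{\alpha,k}-c)+4w$.
\item \emph{Worst case}: if a conversion with $n$ forward steps leads from $t$ to a
term exposing $(\alpha,k)$, then
\[ |t|_{\alpha,k}\ \le\ c+4w\,(2^n-1). \]
\item \emph{Optimality}: for every $u$ exposing $(\alpha,k)$ and every $n$, equality
holds in Point~3 for the term $\I\cdots\I\,u$ with $n$ identities.
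\end{enumerate}
\end{theorem}

For closed terms and the query $(\epsilon,0)$ we have $c=0$ and $w=1$. This gives
the inequalities of the introduction.

\section{Improvements, for Full $\beta$}\label{sec:improve}

Fix a step $t=C\langle(\lambda x.M)N\rangle\tob C\langle M\{x{\leftarrow}N\}\rangle=u$.
We translate runs on $u$ into runs on $t$. In this direction the translation is a
function, and explicit substitutions are not needed.

\paragraph{Translating States.}
In $t$, let $r$ be the application of the redex, $v$ its abstraction, and
$x_1,x_2,\dots$ the occurrences bound by $v$. In $u$, let $\bar r$ be the root of the
contractum, and $\bar x_i$ the root of the copy $N_i$ of $N$ that replaces $x_i$. If
$M=x$, then $\bar r=\bar x_1$. Each node $q$ of $u$ comes from a node $\varphi(q)$ of
$C$, $M$, or $N$ with the same constructor, and $\varphi$ commutes with taking
binders.

We extend $\varphi$ to entries by recursion. It fixes marks and $\bu$, and acts
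pointwise on lists. For $q$ in $N_i$ and a list $L_1L_2L_3$ with
$|L_1|=\lev(q)-\lev(\bar x_i)$ and $|L_2|=\lev(\bar x_i)-\lev(\bar r)$, put
\[
 \varphi_q(L_1L_2L_3):=\varphi(L_1)\;(x_i,\varphi(L_2))\;\varphi(L_3).
\]
For $q$ outside the copies, put $\varphi_q(L):=\varphi(L)$. Call a logged position
$(z,L)$ \emph{crossing} if $z$ is in some $N_i$ and its binder is not. That binder is
then in $C$. Define
\[
 \varphi(z,L):=\begin{cases}
 (\varphi(z),\varphi_z(L))&\text{if $(z,L)$ is crossing,}\\
 (\varphi(z),\varphi(L))&\text{otherwise,}\end{cases}
 \qquad
 \varphi(q,L,T,d):=(\varphi(q),\varphi_q(L),\varphi(T),d).
\]
The resulting lists have the lengths required by the levels of $t$.

\paragraph{Blocks.}
To a state $s=(q,L,T,\dn)$ of $u$ we associate a sequence of transitions on $t$
ending in $\varphi(s)$, its \emph{block}. Write $T':=\varphi(T)$.
\begin{itemize}
\item If $q=\bar r$, the block is the following, where $b$ is the root of $M$:
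\[(r,\varphi(L),T',\dn)\to_{\bu1}(v,\varphi(L),\bu T',\dn)
  \to_{\bu2}(b,\varphi(L),T',\dn).\]
\item If $q=\bar x_i$, split $L=L_2L_3$ as above. The block is
\[(x_i,\varphi(L),T',\dn)\to_{\mathsf{var}}
  (v,\varphi(L_3),(x_i,\varphi(L_2))T',\up)\to_{\mathsf{arg}}\varphi(s).\]
\item If both cases apply, the block is the concatenation of the two sequences. If
neither applies, it is the single state $\varphi(s)$.
\end{itemize}
The block of an $\up$-state is the reverse of the block of the corresponding
$\dn$-state.

\begin{lemma}[Expansion]\label{l:exp}
The run $\rho(t,\varphi(T))$ begins with the blocks of the states of $\rho(u,T)$,
joined by transitions with the same names as in $\rho(u,T)$. If $\rho(u,T)$ is
proper, this is the whole run, and it is proper with the same answer. In that case
\[
 W_t(v)=W_u(\bar r)+\sum_iW_u(\bar x_i),\qquad E_t=E_u+W_t(v),
\]
the run on $t$ has $2W_t(v)$ more transitions, and $v$ owns exactly $W_t(v)$
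transitions, all matched.
\end{lemma}
\begin{proof}
Let $s\to s'$ on $u$. We check that the same rule leads from the end of the block of
$s$ to the start of the block of $s'$. By reversibility, one rule per row suffices.

Consider $\bu1$, $\mathsf{arg}$, or $\bu2$, with owner $o$. The block of a state at
$o$ meets the transition in the $\varphi$-image of that state. The block of a state
at a child of $o$ meets it at the corresponding child of $\varphi(o)$, which may be
$r$ or some $x_i$. If $o$ is outside the copies, both logs are translated pointwise.
If $o$ is inside a copy, the rule can affect only the part $L_1$ of the log, which is
translated pointwise. In both cases the rule applies on $t$.

For $\mathsf{var}$ on an occurrence $z$ we need
$\varphi(s)\to_{\mathsf{var}}\varphi(s')$. If $z$ is outside the copies, all lists
are translated pointwise. If $z$ and its binder are in the same copy, the rule
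removes a prefix of $L_1$. Otherwise, on $u$ it removes a prefix $L'=L_1L_2L_3'$ of
the log and pushes the crossing entry $(z,L')$. On $t$ it removes $\varphi_z(L')$
and pushes $\varphi(z,L')$, as required.

The first block starts in $(\rt,\epsilon,\varphi(T),\dn)$. The block of a proper
final state ends in a proper final state with the translated tape, hence with the
same answer. Finally, blocks insert pushes immediately followed by pops, one pair
for each state at $\bar r$ and one for each state at some $\bar x_i$. The states at
$v$ are exactly the middle states of these pairs, and each pair has one transition
owned by $v$.
\end{proof}

\section{Soundness and Adequacy, Proved}

If $t$ is normal along $\alpha$, let $q_\alpha$ be the root of its sub-term at
$\alpha$, and let $O_\alpha:=\circ_{|\alpha|}\cdots\circ_1$.

\begin{proposition}[Reading the Tree]\label{p:read}
An address $\alpha$ is available for $t$ if and only if it is accessible in
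$\LL(t)$. In this case $|P_\alpha(t)|=\pi_\alpha$, and the following hold.
\begin{enumerate}
\item \emph{Tapes}: if $t\tob u$, then $P_\alpha(t)=\varphi(P_\alpha(u))$.
\item \emph{Descent}: if $t$ is normal along $\alpha$, then
$(\rt,\epsilon,P_\alpha,\dn)\to^*(q_\alpha,O_\alpha,\epsilon,\dn)$ by pops only.
\item \emph{Answers}: every query $(\alpha,k)$ gets its expected answer. If $t$
exposes it, then its run has length $c$ and $E=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By induction on $\alpha$, for all terms at once. For $\alpha=\epsilon$ only Point~3
is non-trivial. We first derive Point~3 from the other claims for $\alpha$ and its
prefixes, and then prove those claims for $\alpha i$.

\emph{Exposed queries.} Suppose that $t$ exposes $(\alpha,k)$. By descent and
lifting, the run reaches $(q_\alpha,O_\alpha,\bu^k,\dn)$ in $\pi_\alpha$ pops. If
$k<a$, it fails after $k$ more pops. Otherwise $a$ pops and $j$ pushes bring it to
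the head occurrence $z$, with tape $\bu^{j+k-a}$. If $z$ is free, it stops there. If
$z$ is bound at $\gamma$, one $\mathsf{var}$ and $m$ transitions $\bu4$ lead to
\[
 (q_\gamma,\ O_\gamma,\ \bu^m\,l\,\bu^{j+k-a},\ \up),\qquad
 l:=(z,\circ_{|\alpha|}\cdots\circ_{|\gamma|+1}).
\]
The reversed descent for $\gamma$ then reaches the root in $\pi_\gamma$ pushes, with
tape $P_\gamma\,\bu^m\,l\,\bu^{j+k-a}$. In each case the answer is the expected one
and the length is $c$. No pop follows a push, so $E=0$.

\emph{Other queries.} If the expected answer is not $\bot$, head evaluation at the
successive prefixes of $\alpha$ reduces $t$ to a term exposing the query. Point~1
and Lemma~\ref{l:exp} transfer its answer back to $t$.

If the expected answer is $\bot$, then $t$ reduces to a term $u_0$ that is normal
along $\alpha$ and has sub-term $\lambda x_0\dots\lambda x_{a-1}.t'$ at $\alpha$,
where $a\le k$ and weak head evaluation diverges on $t'$. That evaluation gives
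$u_0\tob u_1\tob\cdots$. The run on $u_{i+1}$ visits the root of the last
contractum, by descent followed by $a$ transitions $\bu2$ and some transitions
$\bu1$. So Lemma~\ref{l:exp} gives $|u_i|_{\alpha,k}\ge|u_{i+1}|_{\alpha,k}+2$ for
all $i$, and $|t|_{\alpha,k}\ge|u_0|_{\alpha,k}=\infty$.

\emph{From $\alpha$ to $\alpha i$.} By Point~3, some query at $\alpha$ is a bound
success exactly when the node has a bound head. The least such depth is $a$, and its
final tape ends with $l\,\bu^j$. Thus $\alpha i$ is available exactly when it is
accessible. Point~1 follows because the final tape on $t$ is the $\varphi$-image of
the final tape on $u$.

If $t$ is normal along $\alpha i$, the computation above gives
$P_{\alpha i}=P_\gamma\,\bu^m\,l\,\bu^{i-1}\circ_{|\alpha|+1}$. Its length is
$\pi_{\alpha i}$, and Point~1 extends this to all terms. On this input the machine
descends to $q_\gamma$, makes $m$ transitions $\bu2$, and jumps to $z$ by
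$\mathsf{bt2}$, restoring the log $O_\alpha$. After $i-1$ transitions $\bu3$ it
enters the $i$-th argument by $\mathsf{arg}$, with log $O_{\alpha i}$. This is
Point~2.
\end{proof}

The expected answers at $\alpha$ determine the label of the node and its number of
children, so Theorem~\ref{thm:main}.1 follows.

\begin{corollary}[Length and Matching]\label{c:len}
For a query whose answer is not $\bot$, we have $|t|_{\alpha,k}=c+2E_t$.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:exp} and Prop.~\ref{p:read}.1, the number $|t|_{\alpha,k}-2E_t$ is
invariant under $\beta$. It equals $c$ on terms exposing the query.
\end{proof}

\section{Halving, Proved}

By Lemma~\ref{l:exp}, a step removes $W(v)$ matched pairs from the run. The main
lemma says that it leaves almost as many as it removes.

\begin{lemma}[No Redex Dominates]\label{l:half}
Let $v$ be the abstraction of a redex of $t$. In the run of a query whose answer is
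not $\bot$,
\[ W(v)\ \le\ \bigl(E-W(v)\bigr)+2w. \]
\end{lemma}
\begin{proof}
Climb from $v$ as long as the parent is an application, and let $p$ be the node
reached. It is the root or the body of an abstraction. Let $\mathcal A$ be the least
set containing $p$ and both children of each of its applications. It is a tree of
applications whose leaves are variables and abstractions, one of which is $v$.

\smallskip\emph{Passages.}
An @-transition has both endpoints in $\mathcal A$ or none. A $\lambda$-transition
has at most one, and we call it a \emph{border} transition if it has one. A border
transition is owned by a leaf of $\mathcal A$ or by an abstraction strictly above
$p$.

A \emph{passage} is a maximal sequence of consecutive states at nodes of
$\mathcal A$. It has two \emph{ends}, each of which is a border transition, the start
of the run, or the stop of the run. Every border transition is an end of exactly one
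passage. By Lemma~\ref{l:moves}.1, no passage has both ends owned by $v$. By
Lemma~\ref{l:exp}, $v$ owns $W(v)$ transitions, all matched. So $W(v)$ is at most
the number of ends not owned by $v$.

Let $X$ be the set of matched border transitions not owned by $v$. Let $Y$ be the set
of matched $\lambda$-transitions that are not border transitions. Let $Z$ be the set
of ends that are not matched transitions. The previous paragraph and
Lemma~\ref{l:match} give
\[
 W(v)\le|X|+|Z|,\qquad E=W(v)+|X|+|Y|.
\]
It remains to prove $|Z|\le|Y|+2w$. The elements of $Z$ are of three kinds.
\begin{itemize}
\item \emph{Entrances}: unmatched border pops owned strictly above $p$, and the start
if $p$ is the root.
\item \emph{Readings}: unmatched pops owned by leaves of $\mathcal A$, and the stop
if it is a failure or an open success in $\mathcal A$.
\item \emph{Returns}: unmatched border pushes, and the stop if it is a bound success
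and $p$ is the root.
\end{itemize}

\emph{Between two consecutive entrances there is a push of $Y$ with no endpoint below
$p$.}
If $p$ is the root there is only one entrance, so assume that it is the body of an
abstraction. The token is below $p$ just after the first entrance, and strictly above
$p$ just before the second. Consider the last transition in between that leaves the
nodes below $p$. By Lemma~\ref{l:moves}.2, it leads to an $\up$-state at an
abstraction $v'$ strictly above $p$.

Suppose that no $\lambda$-push occurs from this state to the second entrance. The
next $\lambda$-transition is then a pop. By Lemma~\ref{l:moves}.1, its owner $v''$ is
disjoint from $v'$, hence from $p$, so it is not the second entrance. By
Lemma~\ref{l:moves}.2, the token then stays strictly below $v''$, and cannot reach
the second entrance. This is a contradiction, so a $\lambda$-push does occur. It has
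no endpoint below $p$, and it is matched because it precedes an unmatched pop. It
therefore belongs to $Y$.

\smallskip
\emph{Between two consecutive readings there is a push of $Y$ with source below $p$.}
The first reading is an unmatched pop owned by a leaf $v'$. At the second one the
token is in $\mathcal A$, so it has left the nodes strictly below $v'$. The first
transition that does so is a $\lambda$-push. It is matched, either because it
precedes an unmatched pop or, if the second reading is the stop, by
Lemma~\ref{l:match}. By Lemma~\ref{l:escape} it is an escape. Its source is strictly
below $v'$. Its target is an abstraction strictly above $v'$, hence strictly above
$p$. So it is not a border transition, and it belongs to $Y$.

\smallskip\emph{Counting.}
The pushes just found are pairwise distinct. Those of the same family lie in disjoint
time intervals, and the two families have different sources. Hence
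\[
 \#\text{entrances}+\#\text{readings}\ \le\ 2+\#\{\text{pushes in }Y\}.
\]
If $w=1$ there are no returns, by Lemma~\ref{l:match}, and we are done. If $w=2$,
reverse the run. The result is again a maximal run from the root to the root, with
the same passages and matched pairs, and with pushes and pops exchanged. Its
entrances and readings are the returns of the original run. The two arguments above
apply to it, since they use the shape of the final tape only when the stop is a
reading. Thus
\[
 \#\text{returns}\ \le\ 2+\#\{\text{pops in }Y\},
\]
and $|Z|\le|Y|+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Points 2--4]
Let $t\tob u$. Lemmas~\ref{l:exp} and~\ref{l:half} give $E_t=E_u+W_t(v)$ and
$W_t(v)\le E_u+2w$. Therefore
\[
 E_u+2w\ \le\ E_t+2w\ \le\ 2\,(E_u+2w),
\]
which is Point~2, by Corollary~\ref{c:len}.

Follow a conversion from its last term to its first. The quantity $E+2w$ starts at
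$2w$. It at most doubles at each forward step and does not grow at backward steps. So
$E_t\le2w(2^n-1)$, which is Point~3.

For Point~4, let $t_n:=\I\cdots\I\,u$ with $n$ identities, and let $q_n$ be the root
of its leftmost factor, which is $u$ itself for $n=0$. Then $W_{t_0}(q_0)=w$. In the
head step $t_{n+1}\tob t_n$ we have $v=q_{n+1}$ and $\bar r=\bar x_1=q_n$.
Lemma~\ref{l:exp} gives $W_{t_n}(q_n)=2^nw$ and
$E_{t_n}=\sum_{i=1}^n2^iw=2w(2^n-1)$.
\end{proof}

\section{Sharing, Space, and Explicit Substitutions}

This section concerns root queries $(\epsilon,k)$. In the statements about time and
space, the answer is assumed not to be $\bot$.

\paragraph{Sharing.}
Write $t\Rightarrow u$ if $u$ is obtained by contracting a set of pairwise disjoint
redexes of $t$. A step inside a shared sub-term unfolds to a step of this kind.
Counting such steps changes the base from $2$ to $3$.

\begin{lemma}[Disjoint Nodes]\label{l:anti}
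In the run of a root query, $W(Q)\le E+w$ for every set $Q$ of pairwise disjoint
nodes.
\end{lemma}
\begin{proof}
Rules $\bu1$ and $\bu3$ inject the states at an application into the states at its
function. So we may assume that $Q$ contains only abstractions and variables. Charge
each $\dn$-state in $Q$ to the next transition, or to the stop, and each $\up$-state
in $Q$ to the previous transition. The charged transitions are $\lambda$-transitions.
None is charged twice, because one endpoint of a $\lambda$-transition is strictly
below the other.

Call \emph{readings} the charged unmatched pops, and the stop if it is charged. Since
the input is $\bu^k$, such pops are transitions $\bu2$ owned by members of $Q$. As in
Lemma~\ref{l:half}, between two consecutive readings there is a matched escape from a
member of $Q$. It has no endpoint in $Q$, so it is not charged. The readings thus
exceed the uncharged matched $\lambda$-pushes by at most one. By Lemma~\ref{l:match},
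this settles the case $w=1$.

If $w=2$, consider also the reversed run, whose input is $\bu^m\,l\,\bu^j$. By the
parity argument of Lemma~\ref{l:match}, its unmatched $\lambda$-pops are transitions
$\bu2$ followed by at most one $\mathsf{bt2}$. If this last pop is charged, its
source is in $Q$ or above a member of $Q$, so it is not strictly below any member.
The same argument therefore applies. In the original run, the charged unmatched
pushes exceed the uncharged matched $\lambda$-pops by at most one, and
$W(Q)\le E+2$.
\end{proof}

\begin{theorem}[Worst Case with Sharing]
If $t$ is converted to a term $u$ exposing $(\epsilon,k)$ by $n$ forward
$\Rightarrow$-steps and any number of backward steps, then
$|t|_{\epsilon,k}\le c+2w(3^n-1)$. The bound is attained for all $u$ and $n$.
\end{theorem}
\begin{proof}
Let $t'\Rightarrow u'$. Expanding a redex does not change the number of visits to
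nodes disjoint from it. Repeated use of Lemma~\ref{l:exp} thus gives
$E_{t'}=E_{u'}+W_{u'}(Q_1)+W_{u'}(Q_2)$, where $Q_1$ consists of the roots of the
contracta and $Q_2$ of the roots of the copies of the arguments. Lemma~\ref{l:anti}
applies to both sets, so $E_{t'}+w\le3(E_{u'}+w)$. The bound follows as before.

Let $U_n$ be the complete binary tree of applications with $2^n$ leaves, where the
rightmost leaf is $u$ and the others are $\I$. Replacing each leaf $s$ by $\I\,s$
yields $U_{n+1}$, so $U_{n+1}\Rightarrow U_n$. A leaf visited $N$ times becomes two
leaves, visited $2N$ and $N$ times, and $E$ grows by $2N$. The leaves of $U_n$ are
therefore visited $3^nw$ times in total, and $E_{U_n}=w(3^n-1)$.
\end{proof}

\paragraph{Space.}
Let $\|s\|$ count the symbols $\bu$ and the logged positions, nested ones included,
in the log and the tape of a state $s$. Each logged position stands for one pointer
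to the code. Let $\spc(t)$ be the maximum of $\|s\|$ along the run.

\begin{theorem}[Space]
If $t\tob u$, then $\spc(u)\le\spc(t)\le2\,\spc(u)+1$. If $t$ reduces to $u$ in $h$
head steps, then $\spc(t)\le\spc(u)+h$, with equality for
$t=\I(\I(\cdots(\I\,u)))$ with $h$ identities.
\end{theorem}
\begin{proof}
The map $\varphi$ never decreases sizes. A state in the block of $s$ has at most one
additional symbol for each crossing logged position in $s$, plus one more. This gives
the first claim.

For a head step, $C=\lambda y_1\dots\lambda y_a.\langle\cdot\rangle\,t_1\cdots t_j$.
A crossing logged position can only be created by a $\mathsf{var}$ to some
$\lambda y_i$. Until then there is none, so sizes grow by at most one. Afterwards the
run makes only transitions $\bu4$. Its states are then in $C$, have trivial blocks,
and contain one crossing logged position, so sizes again grow by one. Finally, for
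the step $\I\,u\tob u$, the map $\varphi$ adds one entry to every log, so
$\spc(\I\,u)=\spc(u)+1$.
\end{proof}

The linear bound does not extend to arbitrary steps. Let $F_0:=\I$ and
$F_{n+1}:=(\lambda f.\lambda y.f(fy))F_n$. The term $F_n\I$ reduces to $\I$ in $3n+1$
innermost steps. It also reduces to $2^n$ nested applications of $\I$ to $\I$, so
$\spc(F_n\I)\ge2^n$. At depth $0$, the worst-case space of closed terms that need $n$
arbitrary steps is thus $2^{\Theta(n)}$. We do not determine its base.

\paragraph{Comparison with the Original Statement.}
The theorem of~\cite{Machinery} is stated for the linear substitution calculus, whose
terms may contain explicit substitutions $M[x{\leftarrow}N]$. Let $t^\circ$ be
obtained by replacing each of them with $(\lambda x.M)N$. The four additional
transitions of~\cite{Machinery} are the composites $\bu1\,\bu2$, $\bu4\,\bu3$,
$\mathsf{var}\,\mathsf{arg}$, and $\mathsf{bt1}\,\mathsf{bt2}$ on $t^\circ$. An
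improper stop on $t$ would give one on $t^\circ$, which Prop.~\ref{p:read} excludes.
So $t$ and $t^\circ$ give the same answers, and the run on $t$ is no longer than the
run on $t^\circ$.

Every step of that calculus, in any context, translates to a $\beta$-conversion.
Moreover, $t^\circ$ reduces to the term obtained by performing all the substitutions
of $t$, and linear head evaluation terminates on $t$ exactly when head evaluation
terminates on that term~\cite{Head,Machinery}. The original soundness and adequacy
are therefore consequences of Theorem~\ref{thm:main}.1 at the empty address.

\section{Conclusions}

We have determined the exact worst-case time of the $\IAM$ as a function of the
number of $\beta$-steps, for every terminating query and for arbitrary conversions.
The bound comes from a property of single runs: up to a small constant, no redex is
responsible for more than half of the work. Space is determined exactly along head
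evaluation. Along arbitrary reductions it is exponential, and its exact rate of
growth remains open.

\end{document}
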